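\documentclass[a4paper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vecs}{{\mathbf{s}}}
\newcommand{\vecq}{{\mathbf{q}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\reach}{\textsc{reach}}
\DeclareMathOperator{\DA}{\textsc{da}}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\title{Bounded-Curvature Reachability in a Convex Polygon\\ in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A point robot drives forward inside a convex polygon $P$ with $n$
  vertices, along a path of curvature at most one. Given its initial
  location and direction, we compute the region of all points it can
  reach in $O(n)$ time. This is optimal, and improves the $O(n^2)$
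  bound of Ahn, Cheong, Matou\v{s}ek, and Vigneron. We also show that
  every reachable point can be reached by a path made of at most four
  unit circle arcs and line segments. The previous bound was five, and
  three are not always enough.
\end{abstract}

\section{Introduction}

A vehicle with a bounded turning radius and no reverse gear may be
unable to visit parts of a room, even if the room is convex and empty.
The usual model for such a vehicle is a point that moves forward along
a curve of curvature at most one. In this paper the room is a convex
polygon $P$ with $n$ vertices. We are given a starting
\emph{configuration}, that is, a location and a direction, and we ask
for all points of $P$ at which the robot can arrive, in any direction.

Dubins~\cite{dubins} proved that, without obstacles, a shortest path
between two configurations has type CSC or CCC. Here C stands for an
arc of a unit circle and S for a line segment. Among polygonal
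obstacles, Fortune and Wilfong~\cite{fw} decided the existence of a
path in exponential time, and Reif and Wang~\cite{rw} showed that
finding a shortest one is NP-hard. Backer and Kirkpatrick~\cite{bk}
find a path in time polynomial in the input size and in the number of
pieces of the simplest solution. Inside a convex polygon, Agarwal et
al.~\cite{ablrsw} compute a shortest path between two configurations
in $O(n^2\log n)$ time.

The closest work is that of Ahn, Cheong, Matou\v{s}ek, and
Vigneron~\cite{acmv}, who studied exactly our problem. They proved
that the reachable region has complexity $O(n)$, that it can be
computed in $O(n^2)$ time, and that paths of type CCSCS reach all of
it. To our knowledge, neither of the last two results has been
improved since. Their algorithm tries $O(n)$ ways of getting to the
boundary of $P$ along two arcs of opposite orientation, and spends
linear time on each. Its correctness rests on the Pestov--Ionin
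theorem~\cite{pi} and on the structure of shortest paths among
obstacles~\cite{jc}.

We give a deterministic algorithm that computes the reachable region
in $O(n)$ time, which is optimal (Theorem~\ref{th:main}). After that,
a path to any reachable query point can be reported in $O(\log n)$
time. The main reason for the speedup is that, instead of linearly
many initial maneuvers, one on each side is enough. We obtain from
this a simple description of the region: it consists of the points
reached by CS paths and the points of $P$ outside a single convex set.
We also show that paths of the types CSCS and CCSC suffice, and that
three pieces do not (Propositions~\ref{p:char} and~\ref{p:three}). The
description and the bound of four pieces hold in every compact convex
set.

Three ideas are taken from Ahn et al.~\cite{acmv}: treating the points
reached by CS paths separately, starting with two opposite arcs, and
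the role of the intersection of all unit disks in $P$. Our proofs,
however, do not rely on their results or on the two tools mentioned
above. We follow the centers of the robot's two turning circles, which
move monotonically for as long as its direction stays within a
half-turn.

\section{Notation and basic lemmas}
\label{s:basic}

Let $u(\theta)=(\cos\theta,\sin\theta)$ and
$v(\theta)=u(\theta+\pi/2)$. A \emph{configuration} $\vecq=(p,\theta)$
is a point $p$ with direction of travel $v(\theta)$, so that
$u(\theta)$ points to the robot's right. We call $\theta$ the
\emph{angle} of $\vecq$. Its \emph{left center} is $\ell=p-u(\theta)$,
and its \emph{right center} is $r=p+u(\theta)$.

A \emph{path} is a curve $\gamma\colon[0,T]\to\RR^2$ with
$\dot\gamma(\tau)=v(\theta(\tau))$, where $\theta$ is a real-valued
$1$-Lipschitz function. These are the $C^1$ curves of average
curvature at most one, as in~\cite{dubins,acmv}. The interval
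$\theta([0,T])$ is the \emph{range} of the path. Along a path we have,
almost everywhere,
\begin{equation}\label{e:motion}
  \dot\ell=(1-\dot\theta)\,v(\theta),\qquad
  \dot r=(1+\dot\theta)\,v(\theta).
\end{equation}
So each center either rests or moves in the direction of travel.

A path is \emph{feasible} if it lies in $P$. For a starting
configuration $\vecs$ in $P$, let $\reach(\vecs)$ be the set of
endpoints of feasible paths from $\vecs$. Following~\cite{acmv}, the
\emph{directly accessible region} $\DA(\vecs)$ is the set of endpoints
of feasible CS paths from $\vecs$. In all path types, pieces may have
length zero.

\begin{observation}\label{o:trig}
  (a) If $y=x+\lambda v(\varphi)$ with $\lambda\geq0$, then
  $\ip{x}{u(\theta)}\leq\ip{y}{u(\theta)}$ for
  $\theta\in[\varphi,\varphi+\pi]$, and the reverse inequality holds
  for $\theta\in[\varphi-\pi,\varphi]$. A point $y$ has this form with
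  $\varphi\in[a,a+\pi]$ if and only if $\ip{y-x}{u(a)}\leq0$.

  (b) Let $a\leq b\leq a+\pi$ and $\kappa>0$. If
  $\ip{x}{u(\theta)}\geq\kappa$ for $\theta=a$ and $\theta=b$, then
  this holds for all $\theta\in[a,b]$. The same is true for $\kappa=0$
  when $b<a+\pi$.
\end{observation}
Part (a) follows from
$\ip{v(\varphi)}{u(\theta)}=\sin(\theta-\varphi)$. In (b) the
hypothesis forces $b<a+\pi$, and then $u(\theta)$ is a combination of
$u(a)$ and $u(b)$ with nonnegative coefficients of sum at least one.

\paragraph{Constraints.}

Write $P$ as the intersection of halfplanes
$\ip{x}{u(\nu_i)}\leq h_i$, one for each edge. The inequality
$\ip{x}{u(\nu_i)}\leq h_i-1$ is the \emph{constraint at $\nu_i$}; we
also regard it as a constraint at each angle in
$\nu_i+2\pi\mathbb{Z}$. Fix a square $B$ that contains all points
within distance three of $P$. For an interval $I$, let $K(I)$ be the
set of points of $B$ that satisfy all constraints at angles in $I$. We
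write $K[a,b)$ for $K([a,b))$, and similarly for other intervals. The
square only serves to make these convex sets compact; all centers that
we consider lie in it.

The set $K=K[0,2\pi)$ consists of the centers of the unit disks
contained in $P$. We let
\[
  Z=\{x : |x-m|<1 \text{ for all } m\in K\}
\]
be the common interior of these disks.

A left-turning arc with center $c$ from angle $a$ up to angle $b$
consists of the points $c+u(\theta)$, $\theta\in[a,b]$. We call it
\emph{legal} if $c\in K[a,b)$. Symmetrically, a right-turning arc with
center $c$ from angle $b$ down to angle $a$ consists of the points
$c+u(\theta+\pi)$, and it is \emph{legal} if $c\in K(a+\pi,b+\pi]$. An
arc contained in $P$ is legal. A legal arc may leave $P$, but not as
part of a path whose arcs are all legal and whose ends are in~$P$.

\begin{lemma}\label{l:legal}
  A path that consists of finitely many legal arcs and segments, and
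  that starts and ends in $P$, is feasible.
\end{lemma}
\begin{proof}
  Otherwise, for some $i$ the maximum of $\ip{\cdot}{u(\nu_i)}$ on the
  path exceeds $h_i$. Let $p$ be the last point where it is attained.
  This is not an endpoint, so the tangent at $p$ is orthogonal to
  $u(\nu_i)$. Since the function drops after $p$, the piece that
  continues from $p$ is an arc with center $p-u(\nu_i)$. As this arc
  is legal, its center satisfies the constraint at $\nu_i$. This gives
  $\ip{p}{u(\nu_i)}\leq h_i$, a contradiction.
\end{proof}

\paragraph{Tangents.}

Most of our paths end with a segment supplied by the next lemma.

\begin{lemma}\label{l:tangent}
  (a) If $\ip{t-m}{u(\beta)}\geq1$, then $t=m+u(\psi)+\mu v(\psi)$ for
  some $\psi\in(\beta-\pi,\beta]$ and $\mu\geq0$.

  (b) Let $\vecq$ be a configuration with centers $\ell,r$ and angle
  $\theta_0\in[a,b]$. If $\ip{t-r}{u(a+\pi)}>1$ and
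  $\ip{t-\ell}{u(b)}\geq1$, then there is a CS path from $\vecq$ to
  $t$, not necessarily feasible, with final angle in $(a,b]$.
\end{lemma}
\begin{proof}
  For (a), put $p(\psi)=m+u(\psi)$ on $[\beta-\pi,\beta]$. For (b),
  put $p(\psi)=r-u(\psi)$ on $[a,\theta_0]$ and $p(\psi)=\ell+u(\psi)$
  on $[\theta_0,b]$. In both cases $f(\psi)=\ip{t-p(\psi)}{u(\psi)}$
  is negative at the left end of the interval and nonnegative at the
  right end, and $f'(\psi)=\ip{t-p(\psi)}{v(\psi)}$. At the first zero
  $\psi$ of $f$ we have $f'(\psi)\geq0$ and
  $t=p(\psi)+f'(\psi)v(\psi)$.
\end{proof}

\paragraph{Paths with a short range.}

We now compare a path with the circles at its ends. Comparisons of
this kind go back to Dubins~\cite{dubins}.

\begin{lemma}\label{l:mono}
  Consider a feasible path with range $[a,b]$, where $b-a\leq\pi$.
  Suppose that it starts with angle $\theta_0$ and centers $\ell,r$,
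  and ends at a point $p$ with angle $\theta_1$ and left center
  $\ell'$.
  \begin{itemize}
  \item[(i)] For $\varphi\in[b,a+\pi]$, the inner products of
    $u(\varphi)$ with the position and with both centers are
    nondecreasing along the path.
  \item[(ii)] $\ell\in K[\theta_0,b]$, \ $r\in K[a+\pi,\theta_0+\pi]$,
    \ and $\ell'\in K[a,\theta_1]$.
  \item[(iii)] $\ip{p-\ell}{u(b)}\geq1$ and $\ip{p-r}{u(a+\pi)}\geq1$.
  \end{itemize}
\end{lemma}
\begin{proof}
  Part (i) follows from~\eqref{e:motion}, since
  $\sin(\varphi-\theta)\geq0$ for $\theta\in[a,b]$.

  For (ii), let $\nu_i\in[\theta_0,b]$, and let $\sigma$ be the first
  time at which the angle is $\nu_i$. Up to that time the angle stays
  in $[a,\nu_i]$. Part (i) for this subpath gives
  \[
    \ip{\ell}{u(\nu_i)}\leq\ip{\ell(\sigma)}{u(\nu_i)}
    =\ip{\gamma(\sigma)}{u(\nu_i)}-1\leq h_i-1 .
  \]
  The claim on $r$ is the mirror image. For $\nu_i\in[a,\theta_1]$,
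  let $\sigma$ be the last time at which the angle is $\nu_i$. From
  then on the angle stays in $[\nu_i,b]$, and (i) with
  $\varphi=\nu_i+\pi$ gives
  $\ip{\ell'}{u(\nu_i)}\leq\ip{\ell(\sigma)}{u(\nu_i)}\leq h_i-1$.

  For (iii), choose $\sigma$ with $\theta(\sigma)=b$, write
  $p-\ell=(p-\gamma(\sigma))+u(b)+(\ell(\sigma)-\ell)$, and apply (i).
  The second inequality is symmetric.
\end{proof}

\begin{lemma}\label{l:short}
  If a feasible path from $\vecs$ to $t$ has a range of length less
  than $\pi$, then $t\in\DA(\vecs)$.
\end{lemma}
\begin{proof}
  We use the notation of Lemma~\ref{l:mono}. By part (ii) of that
  lemma and Lemma~\ref{l:legal}, it is enough to find a CS path to $t$
  with final angle in $[a,b]$. Part (iii) and
  Lemma~\ref{l:tangent}(b) provide one, unless $\ip{t-r}{u(a+\pi)}=1$.
  In that case, choose $\sigma$ with $\theta(\sigma)=a$. The vector
  $t-(r-u(a))=(t-\gamma(\sigma))+(r(\sigma)-r)$ is orthogonal to
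  $u(a)$, and it lies in the cone spanned by $v(a)$ and $v(b)$. Since
  $b-a<\pi$, it is a nonnegative multiple of $v(a)$. So we can turn
  right to angle $a$ and go straight to~$t$.
\end{proof}

\section{Paths containing a half-turn}
\label{s:half}

In this section and the next two, we fix a target $t\in P$. By
Lemma~\ref{l:short}, it remains to understand paths whose range has
length at least $\pi$. The last half-turn of such a path yields a
certificate for reaching $t$. We show that this certificate can be
carried back along the path, however often the path changes its sense
of turning.

A point $m$ is a \emph{direct $a$-witness}, with \emph{final angle}
$\beta$, if
\[
  \beta\geq a+\pi,\qquad m\in K[a,\beta),\qquad
  \ip{t-m}{u(\beta)}\geq1 .
\]
In words, the left-turning arc around $m$ from $a$ to $\beta$ is
legal, it covers at least a semicircle, and $t$ lies on or beyond its
last tangent line. A point $m$ is an \emph{$a$-witness} if it is a
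direct $a$-witness, or if $m\in K$ and $t\notin Z$. Note that if any
witness lies in $K$, then $t\notin Z$. A witness outside $K$ is
direct, and its final angle is less than $a+2\pi$.

\begin{lemma}\label{l:wedge}
  If $m$ is an $a$-witness and $\ip{t-m}{u(a)}\geq1$, then $m\in K$.
\end{lemma}
\begin{proof}
  We may assume that $m$ is direct, with final angle $\beta<a+2\pi$.
  By Observation~\ref{o:trig}(b), $\ip{t-m}{u(\theta)}\geq1$ for all
  $\theta\in[\beta,a+2\pi]$. Since $t\in P$, it follows that
  $m\in K[\beta,a+2\pi]$. Together with $m\in K[a,\beta)$, this gives
  $m\in K$.
\end{proof}

The following lemma lowers the first angle of a witness. It is the
main step both in this section and in the reduction to two starts.

\begin{lemma}[Transfer lemma]\label{l:transfer}
  Let $a\leq a'$ and $x\in K[a,a'+\pi)$. If there is an $a'$-witness
  $m$ with $\ip{m-x}{u(a')}\leq0$, then there is an $a$-witness $m'$
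  with $\ip{m'-x}{u(a)}\leq0$.
\end{lemma}
\begin{proof}
  Write $m=x+\lambda v(\varphi)$ with $\lambda\geq0$ and
  $\varphi\in[a',a'+\pi]$. By Observation~\ref{o:trig}(a), a
  constraint in $[\varphi-\pi,\varphi]$ that holds for $x$ also holds
  for $m$, and a constraint in $[\varphi,\varphi+\pi]$ that holds for
  $m$ also holds for $x$. Note that $x\in K[a,\varphi)$.

  If $\varphi\leq a+\pi$, then $m\in K[a,\varphi)$ and
  $\ip{m-x}{u(a)}\leq0$. So we can take $m'=m$.

  If $\varphi>a+\pi$, we take $m'=x$. Suppose first that $m$ is
  direct, with final angle $\beta<\varphi+\pi$. Since
  $\beta\geq a'+\pi\geq\varphi$, we get $x\in K[a,\beta)$ and
  $\ip{t-x}{u(\beta)}\geq\ip{t-m}{u(\beta)}\geq1$, so $x$ is a direct
  $a$-witness. Otherwise $m\in K[\varphi,\varphi+\pi)$. As
  $x\in K[\varphi-\pi,\varphi)$, both points lie in $K$. Then
  $t\notin Z$, and again $x$ is an $a$-witness.
\end{proof}

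We say that a configuration with angle $a$ and left center $\ell$
\emph{leads left} if $\ell\in K[a,a+\pi)$ and there is an $a$-witness
$m$ with $\ip{m-\ell}{u(a)}\leq0$. The mirror image of this definition
is as follows. A configuration with angle $b$ and right center $r$
\emph{leads right} if $r\in K(b,b+\pi]$ and there is a point $m$ with
$\ip{m-r}{u(b+\pi)}\leq0$ such that either
\begin{itemize}
\item $m\in K(\beta,b+\pi]$ and $\ip{t-m}{u(\beta)}\geq1$ for some
  $\beta\leq b$, or
\item $m\in K$ and $t\notin Z$.
\end{itemize}

\begin{lemma}\label{l:back}
  Consider a feasible path from $\vecq$ to $\vecq'$ whose range is
  contained in $[a,a+\pi]$, and suppose that $\vecq'$ leads left.
  \begin{itemize}
  \item[(i)] If $\vecq$ has angle $a$, then $\vecq$ leads left.
  \item[(ii)] If $\vecq$ has angle $a+\pi$ and $\vecq'$ has angle $a$,
    then $\vecq$ leads right.
  \end{itemize}
\end{lemma}
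\begin{proof}
  Let $\ell,r$ be the centers of $\vecq$, and $\ell',r'$ those of
  $\vecq'$.

  We first prove (i). Let $[a,b]$ be the range, and let $a'$ be the
  angle of $\vecq'$. Since $\vecq'$ leads left,
  Lemma~\ref{l:mono}(ii) gives $\ell'\in K[a,a'+\pi)$. Now
  $\ell\in K[a,b]$ by Lemma~\ref{l:mono}(ii), and $\ell\in K[b,a+\pi)$
  by comparison with $\ell'$ using Lemma~\ref{l:mono}(i). The transfer
  lemma with $x=\ell'$ yields an $a$-witness $m'$ with
  $\ip{m'}{u(a)}\leq\ip{\ell'}{u(a)}$, and
  $\ip{\ell'}{u(a)}\leq\ip{\ell}{u(a)}$ by Lemma~\ref{l:mono}(i).

  We now prove (ii). By Lemma~\ref{l:mono}(ii),
  $r\in K[a+\pi,a+2\pi]$. If $\ip{t-r}{u(a+\pi)}\geq1$, then $\vecq$
  leads right, with $m=r$ and $\beta=a+\pi$. So assume that
  $\ip{t-r}{u(a)}>-1$. The witness $m$ of $\vecq'$ satisfies
  \[
    \ip{m}{u(a)}\leq\ip{\ell'}{u(a)}=\ip{r'}{u(a)}-2
    \leq\ip{r}{u(a)}-2 .
  \]
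  Hence $\ip{t-m}{u(a)}>1$. By Lemma~\ref{l:wedge} we have $m\in K$,
  and so $t\notin Z$. Since $\ip{m-r}{u(a+2\pi)}\leq0$, this point $m$
  shows that $\vecq$ leads right.
\end{proof}

\begin{prop}\label{p:back}
  If $t\in\reach(\vecs)\setminus\DA(\vecs)$, then there is a feasible
  path, with a range of length less than $\pi$, from $\vecs$ to a
  configuration that leads left or right.
\end{prop}
\begin{proof}
  Let $\gamma\colon[0,T]\to P$ be a path from $\vecs$ to $t$. For a
  time $\tau$ such that $\theta([0,\tau])$ has length at least $\pi$,
  let $\tau^-$ be the last time before $\tau$ for which
  $\theta([\tau^-,\tau])$ has length $\pi$. Then $\theta(\tau^-)$ is
  an endpoint of this interval, and $\tau^-\leq\tau-\pi$.

  By Lemma~\ref{l:short}, $T^-$ is defined. Let
  $\theta([T^-,T])=[a,a+\pi]$. If $\theta(T^-)=a$, then by
  Lemma~\ref{l:mono}(ii) and~(iii) the configuration at time $T^-$
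  leads left, with its own left center as the witness. Otherwise it
  leads right, by symmetry.

  Now suppose that the configuration at some time $\tau$ leads left,
  that $\tau^-$ is defined, and that
  $\theta([\tau^-,\tau])=[a,a+\pi]$. If $\theta(\tau^-)=a$, then the
  configuration at $\tau^-$ leads left by Lemma~\ref{l:back}(i).
  Otherwise, pick $\sigma\in[\tau^-,\tau]$ with $\theta(\sigma)=a$.
  The configuration at $\sigma$ leads left by Lemma~\ref{l:back}(i),
  so the one at $\tau^-$ leads right by Lemma~\ref{l:back}(ii). The
  same argument applies with left and right exchanged.

  Each step goes back in time by at least $\pi$. We therefore arrive
  at a time $\tau$ at which the configuration leads left or right and
  $\tau^-$ is undefined. The path $\gamma|_{[0,\tau]}$ is as required.
\end{proof}

\section{Two starts suffice}
\label{s:two}

We choose coordinates such that $\vecs$ has angle $0$ and its right
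center is the origin $o$. If the robot turns right until its angle is
$\alpha\leq0$, its left center becomes $c_\alpha$, where
\[
  c_\alpha=-2u(\alpha),\qquad\text{and we put}\qquad
  H_\alpha=\{x:\ip{x}{u(\alpha)}\leq-2\}.
\]
An angle $\alpha\in[-\pi,0]$ is \emph{admissible} if
\[
  o\in K(\alpha+\pi,\pi]\qquad\text{and}\qquad
  c_\alpha\in K[\alpha,\alpha+\pi),
\]
that is, if this right-turning arc and the left-turning semicircle
after it are both legal. This is a variant of the RL-starts of Ahn et
al.~\cite{acmv}; we do not require the second arc to touch the
boundary, or even to stay in~$P$.

\paragraph{The admissible angles.}

The starting point lies in $P$ at distance one from $o$, so
$h_i\geq-1$ for all $i$. It follows that a constraint at angle
$\alpha$ holds throughout $H_\alpha$. Take $\nu_i\in(-\pi,\pi]$. Let
$w_i=\arccos((h_i-1)/2)$ if $h_i\leq3$, and $w_i=0$ otherwise. Since
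$\ip{c_\alpha}{u(\nu_i)}=2\cos(\alpha-\nu_i+\pi)$, the set $A$ of
admissible angles is obtained from $[-\pi,0]$ by removing the open
intervals
\begin{equation}\label{e:forbidden}
  (\nu_i-\pi,\ \nu_i-\pi+w_i)\quad\text{for all $i$,}\qquad
  (-\infty,\ \nu_i-\pi)\quad\text{for all $i$ with $\nu_i>0$ and
  $h_i<1$.}
\end{equation}
In particular, $A$ is compact. If it is not empty, we define
\[
  \alpha_0=\max A,\qquad
  Q_\alpha=H_\alpha\cap K[\alpha,\alpha_0+\pi),\qquad
  \alpha^*=\min\{\alpha\in A: Q_\alpha\neq\emptyset\}.
\]
The minimum exists. Indeed, $c_{\alpha_0}\in Q_{\alpha_0}$, and since
$Q_\alpha=H_\alpha\cap K(\alpha,\alpha_0+\pi)$, the pairs $(\alpha,x)$
with $\alpha\in A$ and $x\in Q_\alpha$ form a compact set. The angle
$\alpha^*$ does not depend on $t$. We will show that it is the only
right-left start that is needed.

Every admissible $\alpha$ satisfies
\begin{equation}\label{e:weak}
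  o\in K(\alpha+\pi,\pi]\qquad\text{and}\qquad c_0\in K[0,\alpha+\pi),
\end{equation}
because $-2\cos\theta\leq-2\cos(\theta-\alpha)$ for
$\theta\in[0,\alpha+\pi)$. The next lemma goes in the other direction.

\begin{lemma}\label{l:straight}
  Let $\alpha\in[-\pi,0]$ satisfy~\eqref{e:weak}, and let
  $m\in H_\alpha$ be an $\alpha$-witness. If $t\notin\DA(\vecs)$, then
  there is an admissible $\alpha'$ such that $m$ is an
  $\alpha'$-witness in $H_{\alpha'}$, and such that $\alpha'=0$ or
  $m=c_{\alpha'}+\lambda v(\alpha')$ with $\lambda\geq0$. If $m$ is a
  direct $\alpha$-witness, then it is a direct $\alpha'$-witness with
  the same final angle.
\end{lemma}
\begin{proof}
  Let $\beta$ be the final angle of $m$ if $m$ is direct, and let
  $\beta=\pi$ otherwise. In both cases $m\in K[\alpha,\beta)$. Let
  $\alpha'$ be the largest angle in $[\alpha,\min(0,\beta-\pi)]$ with
  $m\in H_{\alpha'}$. Then $m$ is an $\alpha'$-witness of the same
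  kind, and $o\in K(\alpha'+\pi,\pi]$. By
  Observation~\ref{o:trig}(b),
  $\ip{m}{u(\theta)}\geq2\geq\ip{c_0}{u(\theta)}$ for
  $\theta\in[\alpha+\pi,\alpha'+\pi]$. With~\eqref{e:weak}, this gives
  $c_0\in K[0,\alpha'+\pi)$. If $\alpha'=0$, it is therefore
  admissible, and we are done.

  Suppose that $\alpha'=\beta-\pi<0$. Then $m$ is direct, and
  $\ip{t}{u(\beta)}\geq\ip{m}{u(\beta)}+1\geq3$. So
  Lemma~\ref{l:tangent}(b) applies to $\vecs$ with $a=\alpha'$ and
  $b=\beta$. The arc of the resulting path is legal, and so
  $t\in\DA(\vecs)$, which we excluded.

  It remains to consider $\alpha'<\min(0,\beta-\pi)$. The function
  $\theta\mapsto\ip{m}{u(\theta)}$ equals $-2$ at $\alpha'$ and is
  larger just after it. Its derivative $\lambda=\ip{m}{v(\alpha')}$ at
  $\alpha'$ is thus nonnegative, and
  $m=c_{\alpha'}+\lambda v(\alpha')$. By Observation~\ref{o:trig}(a),
  $c_{\alpha'}\in K[\alpha',\alpha'+\pi)$, so $\alpha'$ is admissible.
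\end{proof}

\begin{lemma}\label{l:one}
  Let $t\notin\DA(\vecs)$. If there is an $\alpha$-witness
  $m\in H_\alpha$ for some admissible $\alpha$, then there is an
  $\alpha^*$-witness in $H_{\alpha^*}$.
\end{lemma}
\begin{proof}
  We first assume that $\alpha\geq\alpha^*$. We claim that there is a
  point
  \[
    x\in H_{\alpha^*}\cap K[\alpha^*,\alpha+\pi)
    \qquad\text{with}\qquad \ip{x}{u(\alpha)}\geq-2 .
  \]
  Let $z\in Q_{\alpha^*}$. If $z\notin H_\alpha$, we take $x=z$.
  Otherwise, Observation~\ref{o:trig}(b) gives
  $\ip{z}{u(\theta)}\geq2\geq\ip{c_{\alpha^*}}{u(\theta)}$ for
  $\theta\in[\alpha^*+\pi,\alpha+\pi]$. As $\alpha^*$ is admissible,
  we get $c_{\alpha^*}\in K[\alpha^*,\alpha+\pi)$, and we take
  $x=c_{\alpha^*}$. This proves the claim. Now
  $\ip{m-x}{u(\alpha)}\leq0$, so the transfer lemma yields an
  $\alpha^*$-witness $m'$ with
  $\ip{m'}{u(\alpha^*)}\leq\ip{x}{u(\alpha^*)}\leq-2$.

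  We now show that $\alpha<\alpha^*$ is impossible. In this case
  $Q_\alpha$ is empty. So $m\notin K$, the witness $m$ is direct with
  some final angle $\beta$, and $m$ violates a constraint at some
  $\nu\in[\beta,\alpha_0+\pi)$. Since
  $\beta\geq\alpha+\pi\geq0\geq\alpha_0$, the point $c_{\alpha_0}$
  satisfies this constraint. Thus $\ip{m-c_{\alpha_0}}{u(\theta)}$ is
  positive at $\theta=\nu$. It is nonnegative at $\theta=\alpha+\pi$,
  because $m\in H_\alpha$. As $\nu<\alpha+2\pi$,
  Observation~\ref{o:trig}(b) shows that it is nonnegative at
  $\theta=\beta$. Hence
  \[
    \ip{t-c_{\alpha_0}}{u(\beta)}\geq1 .
  \]
  By Lemma~\ref{l:wedge} we also have $\ip{t-m}{u(\alpha)}<1$, and so
  $\ip{t}{u(\alpha+\pi)}>1$.

  Starting from $\vecs$, we turn right to angle $\alpha_0$. There the
  centers are $c_{\alpha_0}$ and $o$, and Lemma~\ref{l:tangent}(b)
  lets us continue to $t$ by a CS path with final angle
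  $\psi\in(\alpha,\beta]$. All arcs are legal, since $\alpha$ and
  $\alpha_0$ are admissible and $\beta<\alpha_0+\pi$. So the whole
  path is feasible. Its range is $[\psi,0]$ if $\psi\leq\alpha_0$, and
  $[\alpha_0,\max(0,\psi)]$ otherwise. Both $\psi$ and $\alpha_0$
  exceed $-\pi$, and $\psi<\alpha_0+\pi$, so the range has length less
  than $\pi$. By Lemma~\ref{l:short} we get $t\in\DA(\vecs)$, a
  contradiction.
\end{proof}

\begin{prop}\label{p:two}
  Let $t\in\reach(\vecs)\setminus\DA(\vecs)$. Then, for $(P,\vecs,t)$
  or for its mirror image, $A$ is nonempty and there is an
  $\alpha^*$-witness in $H_{\alpha^*}$.
\end{prop}
\begin{proof}
  Take the path of Proposition~\ref{p:back}. After a reflection, we
  may assume that its last configuration leads left. Let
  $\alpha\in(-\pi,0]$ be its smallest angle. By
  Lemma~\ref{l:back}(i), we can cut the path off at a configuration
  with angle $\alpha$ that leads left. Let $\ell',r'$ be the centers
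  of this configuration, let $m$ be its witness, and let $[\alpha,b]$
  be the range of the shortened path.

  Lemma~\ref{l:mono}(ii) gives $o\in K[\alpha+\pi,\pi]$ and
  $c_0\in K[0,b]$. Comparing $c_0$ with $\ell'$ by
  Lemma~\ref{l:mono}(i), we get $c_0\in K[b,\alpha+\pi)$.
  So~\eqref{e:weak} holds. Lemma~\ref{l:mono}(i) also gives
  $\ip{m}{u(\alpha)}\leq\ip{\ell'}{u(\alpha)}
  =\ip{r'}{u(\alpha)}-2\leq-2$, that is, $m\in H_\alpha$. We now apply
  Lemma~\ref{l:straight} and then Lemma~\ref{l:one}.
\end{proof}

\section{Four pieces suffice}
\label{s:four}

We next turn witnesses into paths.

\begin{lemma}\label{l:path}
  If $\alpha$ is admissible and $m\in H_\alpha$ is an
  $\alpha$-witness, then there is a feasible path of type CSCS or CCSC
  from $\vecs$ to $t$.
\end{lemma}
\begin{proof}
  We may assume that $t\notin\DA(\vecs)$. By Lemma~\ref{l:legal}, we
  only have to make sure that the arcs we use are legal.

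  \paragraph{Case (i).} The witness $m$ is direct, with final angle
  $\beta$. Take $\alpha'$ from Lemma~\ref{l:straight}. By
  Lemma~\ref{l:tangent}(a), $t$ lies on the forward tangent of the
  circle around $m$ at an angle $\psi\in(\beta-\pi,\beta]$. Note that
  $\psi>\alpha'$.

  If $m=c_{\alpha'}+\lambda v(\alpha')$ with $\lambda\geq0$, we turn
  right to angle $\alpha'$, go straight for a distance $\lambda$, turn
  left around $m$ to angle $\psi$, and go straight to $t$.

  Otherwise $\alpha'=0$, and $m=c_0+\lambda v(\varphi)$ with
  $\lambda\geq0$ and $\varphi\in[0,\pi]$. If $\varphi\leq\beta-\pi$,
  we turn left to angle $\varphi$, go straight for a distance
  $\lambda$, and finish as before. If $\varphi>\beta-\pi$, then
  $\beta\in[\varphi,\varphi+\pi]$, and Observation~\ref{o:trig}(a)
  gives $c_0\in K[0,\beta)$ and $\ip{t-c_0}{u(\beta)}\geq1$. By
  Lemma~\ref{l:tangent}(a), we would then have $t\in\DA(\vecs)$.

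  \paragraph{Case (ii).} We have $m\in K$ and $t\notin Z$. Choose
  $m'\in K$ with $|t-m'|\geq1$. This point is a direct
  $\alpha$-witness, so if $m'\in H_\alpha$, we are in Case~(i).
  Otherwise the segment $mm'\subseteq K$ meets the boundary of
  $H_\alpha$ in a point $x=c_\alpha+\lambda v(\alpha)$. We claim that
  there is a point $y=c_a+\mu v(a)\in K$, with $a\leq\alpha$ and
  $\mu\geq0$, such that the right turn from $\vecs$ to angle $a$ is
  legal, and such that $y=m'$ or $\mu=0$.

  If $\lambda\leq0$, then $c_\alpha\in K[\alpha-\pi,\alpha]$ by
  Observation~\ref{o:trig}(a). As $\alpha$ is admissible,
  $c_\alpha\in K$, and we take $y=c_\alpha$.

  If $\lambda>0$, we move a point $y$ from $x$ straight towards $m'$,
  and stop as soon as $y=m'$ or $|y|=2$. During the motion we can
  write $y=c_a+\mu v(a)$, where $\mu=\sqrt{|y|^2-4}$ and $a$ varies
  continuously, starting from $\alpha$. Once $y$ has left $x$, we have
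  \[
    -2<\ip{y}{u(\alpha)}=-2\cos(a-\alpha)-\mu\sin(a-\alpha).
  \]
  This rules out $a=\alpha$. Near $x$, where $\mu$ is close to
  $\lambda>0$, it also rules out $a>\alpha$. So $a<\alpha$ from then
  on. Every angle $\theta$ between the final value of $a$ and $\alpha$
  occurs during the motion, at a point of $K$ whose inner product with
  $u(\theta+\pi)$ is $2$. Hence $o$ satisfies any constraint at
  $\theta+\pi$. As $o\in K(\alpha+\pi,\pi]$, the right turn to the
  final angle $a$ is legal, and the claim follows.

  We turn right to angle $a$ and go straight for a distance $\mu$,
  which brings us onto the circle around $y$. All arcs centered in $K$
  are legal. If $|t-y|\geq1$, we follow this circle and leave it along
  a tangent to $t$, which gives a CSCS path. Otherwise $y\neq m'$, so
  $\mu=0$, and the segment $ym'\subseteq K$ contains a point $z$ with
  $|t-z|=1$. We follow the circle around $y$ until we are heading in
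  direction $z-y$, go straight to the circle around $z$, and follow it
  to $t$. This path has type CCSC.
\end{proof}

\paragraph{The reachable region.}

If $A$ is nonempty, let $M(\beta)=H_{\alpha^*}\cap K[\alpha^*,\beta)$.
Let $W_L$ be the set
\begin{equation}\label{e:W}
  \bigl\{x:\ \ip{x-m}{u(\beta)}<1\ \text{ for all }
  \beta\in[\alpha^*+\pi,\alpha^*+2\pi]\text{ and }m\in M(\beta)\bigr\},
\end{equation}
intersected with $Z$ if $M(\alpha^*+2\pi)=H_{\alpha^*}\cap K$ is
nonempty. By definition, a point $t\in P$ lies outside $W_L$ exactly
if it has an $\alpha^*$-witness in $H_{\alpha^*}$. If $A$ is empty, we
put $W_L=\RR^2$. We define $W_R$ in the same way with left and right
exchanged, and we let $W=W_L\cap W_R$. This set is an intersection of
halfplanes and disks, so it is convex. Proposition~\ref{p:two} and
Lemma~\ref{l:path} now give the following.

\begin{prop}\label{p:char}
  We have $\reach(\vecs)=\DA(\vecs)\cup(P\setminus W)$. Every point of
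  $\reach(\vecs)$ is the endpoint of a feasible path from $\vecs$ of
  type CSCS or CCSC.
\end{prop}

So far we have not used that there are finitely many constraints.
Taking all supporting halfplanes in place of the edges, we see that
Proposition~\ref{p:char} holds for every compact convex set $P$. The
number of pieces cannot be lowered, even for triangles.

\begin{prop}\label{p:three}
  There are a triangle $P$, a configuration $\vecs$, and a point
  $t\in\reach(\vecs)$ such that no feasible path from $\vecs$ to $t$
  consists of three or fewer unit circle arcs and segments.
\end{prop}
\begin{proof}
  Let $P$ have vertices $t=(0,0)$ and $(100,\pm3/2)$, and let $\vecs$
  be located at $(1,0)$, heading in the positive $x$-direction. The
  unit disk around $(90,0)$ lies in $P$. We turn right by the angle
  $\varepsilon\in(0,0.012)$ with
  $89\sin\varepsilon+\cos\varepsilon=2$, go straight to this disk,
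  turn left around it, and go straight to $t$. The first arc lies in
  $P$, since $(1,0)$ has distance more than $0.014$ from the boundary.
  So $t$ is reachable.

  On any feasible path from $\vecs$ to $t$, the direction is vertical
  at a point of largest abscissa $\xi$. The path has length at least
  $\pi/2$ before this point, and on the last stretch of that length
  the ordinate changes by at least
  $\int_0^{\pi/2}\cos\tau\,d\tau=1$. Hence $3\xi/100\geq1$, and
  $\xi>33$. An arc has horizontal extent at most two. A path with at
  most three pieces must therefore contain a segment going right and a
  later one going left, and so it has type SCS. Its first segment lies
  on the $x$-axis. If its arc has length less than $\pi$, the path
  never returns to this axis. Otherwise the arc reaches ordinate $2$
  or $-2$, and leaves~$P$.
\end{proof}

\section{Computing the region}
\label{s:algo}

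We work in the real RAM with square roots, and assume that the
vertices of $P$ are given in cyclic order. An angle is stored as a
unit vector and a number of full turns, so no trigonometric functions
are needed. Our only subroutine is a version of the rotating
calipers~\cite{toussaint} in which the polygon shrinks while the
calipers turn.

\begin{lemma}\label{l:sweep}
  Let $X$ be a convex polygon with $O(n)$ edges, possibly degenerate.
  Let $G_1,\dots,G_k$ be $O(n)$ closed halfplanes whose outer normals
  have angles $\varphi_1<\dots<\varphi_k$ in a closed interval $J$ of
  length at most $2\pi$. Put
  $X(\theta)=X\cap\bigcap_{\varphi_i<\theta}G_i$. In $O(n)$ time we
  can compute the last of these polygons, and divide
  $\{\theta\in J:X(\theta)\neq\emptyset\}$ into $O(n)$ consecutive
  closed intervals $I_j$, each with a point $m_j$ that minimizes
  $\ip{\cdot}{u(\theta)}$ over $X(\theta)$ for all $\theta\in I_j$.
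\end{lemma}
\begin{proof}
  We let $\theta$ increase through $J$. We keep the edges of
  $X(\theta)$ with their normals in a cyclic list, allowing edges of
  length zero, and we keep pointers to vertices that maximize and
  minimize $\ip{\cdot}{u(\theta)}$. A pointer advances when
  $u(\theta)$ or $-u(\theta)$ passes the normal of a current edge.
  This happens $O(1)$ times for each of the $O(n)$ lines that ever
  carry an edge.

  At $\theta=\varphi_i$ we cut the polygon with $G_i$. If the
  minimizing vertex is outside $G_i$, the polygon becomes empty and we
  stop. Otherwise this vertex survives, and the minimum is unchanged.
  The vertices outside $G_i$, if any, form a chain that contains the
  maximizing vertex. We find this chain by walking from that vertex in
  both directions, replace it by one new edge, and move the maximizing
  pointer to this edge. Each cut creates at most two vertices, and
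  takes constant time plus time proportional to the number of deleted
  vertices. So the total time is $O(n)$.

  The intervals $I_j$ are those between consecutive events. They may
  be taken closed, because a cut that leaves the polygon nonempty does
  not change the current minimum.
\end{proof}

\begin{theorem}\label{th:main}
  Given a convex polygon $P$ with $n$ vertices and a configuration
  $\vecs$ in $P$, the region $\reach(\vecs)$ can be computed in $O(n)$
  time, with its boundary given as $O(n)$ unit circle arcs and
  segments. Afterwards, for any query point $t$, we can decide in
  $O(\log n)$ time whether $t$ is reachable, and if so report a
  feasible path of type CSCS or CCSC from $\vecs$ to $t$.
\end{theorem}
\begin{proof}
  We use Proposition~\ref{p:char}. We describe the computation for
  $W_L$; the one for $W_R$ is its mirror image.

  \paragraph{Finding the start.}
  The bounded intervals in~\eqref{e:forbidden} come sorted by their
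  left endpoints, and of the unbounded ones only the largest matters.
  So a single scan yields $A$ as a sorted list of $O(n)$ closed
  intervals. If $A$ is empty, then $W_L=\RR^2$. Otherwise we know
  $\alpha_0$.

  The set $Q_\alpha$ is nonempty if and only if some point
  $x\in K(\alpha,\alpha_0+\pi)$ has $\ip{x}{u(\alpha)}\leq-2$. We
  apply the mirror image of Lemma~\ref{l:sweep} to $X=B$ and the
  constraints in $(-\pi,\alpha_0+\pi)$, letting the angle decrease
  from $\alpha_0+\pi$ to $-\pi$. Within each $I_j$, the condition
  $\ip{m_j}{u(\alpha)}\leq-2$ describes at most two intervals. Merging
  this sorted list with $A$, we find $\alpha^*$.

  \paragraph{Constructing the convex set.}
  For each $\beta$ in~\eqref{e:W}, only a point that minimizes
  $\ip{\cdot}{u(\beta)}$ over $M(\beta)$ matters. We find these points
  by Lemma~\ref{l:sweep}, applied to $X=B\cap H_{\alpha^*}$ and the
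  constraints in $[\alpha^*,\alpha^*+2\pi)$, and we discard the angles
  below $\alpha^*+\pi$. This also yields a point of
  $H_{\alpha^*}\cap K$ if there is one. In that case we need $Z$,
  which is given by the inequalities $\ip{x-m}{u(\beta)}<1$ for
  $\beta\in[0,2\pi]$ and $m\in K$. We compute $K$ by
  Lemma~\ref{l:sweep} with $X=B$, and apply the lemma once more with
  $X=K$ and no halfplanes.

  We now have at most two lists of pairs $(m_j,I_j)$, each sorted by
  angle, such that $W_L$ is the intersection of the sets
  \[
    W_j=\{x:\ip{x-m_j}{u(\beta)}<1\text{ for all }\beta\in I_j\}.
  \]
  We cut the lists at the odd multiples of $\pi/4$ into $O(1)$
  sublists. Consider one sublist, and rotate the plane such that its
  angles lie in $[\pi/4,3\pi/4]$. Then $W_j$ is the region strictly
  below the graph of a concave function $f_j$. This graph is an arc of
  the unit circle around $m_j$, extended by two tangent rays, and its
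  slopes are $-\cot\beta$ with $\beta\in I_j$. Since the intervals are
  consecutive, $f_k-f_j$ is nondecreasing for $j<k$. Hence so is
  $f_k-\min_{j<k}f_j$.

  We can therefore build the lower envelope with a stack, as in
  Graham's scan~\cite{graham}. Each new function replaces a part of
  the envelope at its left end. We find this part by deleting pieces
  from the left, in constant time each, and we add $O(1)$ new pieces.
  This takes $O(n)$ time in total.

  \paragraph{Combining the parts.}
  Let $b$ be the largest angle in $[0,2\pi]$ with $c_0\in K[0,b)$,
  which we find by a scan. By Lemma~\ref{l:legal}, the points reached
  by left-turning CS paths are exactly the points of $P$ in the set
  $\{c_0+u(\psi)+\mu v(\psi):\psi\in[0,b],\ \mu\geq0\}$. This set is
  bounded by one arc and at most two rays. Right-turning CS paths are
  symmetric.

  Thus $\reach(\vecs)$ is a Boolean combination of $O(1)$ regions:
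  these two sets, the polygon $P$, and the convex regions below the
  envelopes. Their boundaries split into $O(1)$ chains that are
  $x$-monotone or vertical, with $O(n)$ arcs and segments in total. We
  merge the vertices of these chains by abscissa. This gives $O(n)$
  vertical slabs, each met by $O(1)$ pieces. In each slab and on each
  separating line, we evaluate the Boolean combination in constant
  time. Joining the results from left to right, we obtain
  $\reach(\vecs)$ in $O(n)$ time.

  \paragraph{Queries.}
  We test whether $t\in P$ by binary search. If so, we test whether
  $t\in\DA(\vecs)$, and find the CS path if there is one, in constant
  time. Otherwise, we locate $t$ with respect to each envelope by
  binary search. If $t$ is strictly below all of them, it is not
  reachable. If not, we obtain $m_j$ and $\beta\in I_j$ with
  $\ip{t-m_j}{u(\beta)}\geq1$. Either $m_j$ is a direct
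  $\alpha^*$-witness in $H_{\alpha^*}$, or it comes from the list for
  $Z$. In the second case it serves as $m'$ in Lemma~\ref{l:path},
  with the stored point of $H_{\alpha^*}\cap K$ as $m$. The
  constructions in Lemmas~\ref{l:straight} and~\ref{l:path} involve
  only these points and angles, and not the polygon, so they take
  constant time.
\end{proof}

The running time is optimal. If $P$ contains both unit disks tangent
to $\vecs$, then $\reach(\vecs)=P$, and the output has $n$ edges.

\end{document}
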